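\documentclass[a4paper,UKenglish,autoref]{lipics-v2021}
\usepackage{xspace}
\nolinenumbers
\hideLIPIcs

\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\ALG}{\textsc{Alg}\xspace}
\newcommand{\Mimic}{\textsc{Mimic}\xspace}
\newcommand{\cost}{\textsc{cost}}
\newcommand{\I}{\mathcal{I}}

\title{Precedence Constraints, Resets, and Exact Ratios for Average Completion Times}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact Ratios for Average Completion Times}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Online algorithms}
\keywords{scheduling, precedence constraints, traveling repairperson, lower bounds}

\begin{document}

\maketitle

\begin{abstract}
We determine the optimal competitive ratio of randomized online algorithms that
minimize the average completion time of jobs with arrival times and precedence
constraints. On related and on unrelated machines, with or without preemption,
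this ratio is exactly $1+1/\ln 2 \approx 2.443$. For the traveling repairperson
problem (TRP) with precedence constraints, it is exactly $1+2/\ln 3 \approx
2.82$, already on the half-line. The same value is optimal for the TRP in which
a request may be served at any point of a given set.

The upper bounds are due to Bienkowski, Kraska and Liu (ICALP 2021), who achieve
the ratio $1+(1+\gamma)/\ln(2+\gamma)$ for every $\gamma$-resettable scheduling
problem. We prove the matching lower bounds, and we show that their ratio is the
best possible for every $\gamma \geq 0$. The previous lower bounds were
$e/(e-1)$ for machines and $7/3$ for the TRP. Our inputs force any algorithm,
however it interleaves its work, to pay as if it ran in phases and started each
phase from scratch.

We also show that for deterministic algorithms, resettability alone cannot give
a ratio below $2.763$ for $\gamma=0$ or below $3.345$ for $\gamma=1$.
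\end{abstract}


\section{Introduction}

In machine scheduling with precedence constraints, jobs arrive over time and
have to be processed on a given set of machines. Each job has a weight and a
list of predecessors, and its processing may begin only when all of them are
complete. The cost of a schedule is the weighted sum of completion times. On
\emph{unrelated} machines, a job has an arbitrary execution time on each
machine. Two special cases are \emph{related} machines, where a job of size $p$
needs time $p/v$ on a machine of speed $v$, and \emph{dedicated} machines, where
each job can run on one machine only. In the preemptive variant, a job may be
interrupted and resumed, possibly elsewhere, but it never runs on two machines
at once.

The same objective is central in routing. In the traveling repairperson problem
(TRP), a unit-speed server starts at the origin of a metric space, and it
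completes a request by visiting its location at or after its arrival. We study
two extensions. In the TRP with \emph{precedence constraints}, a visit completes
a request only if its predecessors are complete. In the TRP with \emph{set
requests}, there are no precedence constraints, but a request is a set of points
and a visit to any of them suffices.

\subparagraph{Online Algorithms.}

An online algorithm knows the machines or the metric space in advance. It learns
everything about a job, including its predecessors, when the job arrives, and no
job arrives before its predecessors. This is the model
of~\cite{HaScSW97,CPSSSW96,BiKrLi21}. A randomized algorithm \ALG is
$c$-competitive if $\mathbf{E}[\cost_\ALG(\I)] \leq c \cdot \cost_\OPT(\I)$ for
every input $\I$, where \OPT is an optimal offline solution. The \emph{optimal
randomized ratio} of a problem is the infimum of all $c$ for which such an
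algorithm exists. Running time is not restricted. We assume that no job can be
completed at time~$0$.

In this paper, we find the optimal randomized ratios for related machines, for
unrelated machines, and for both extensions of the TRP.


\subsection{Previous Work}

For three decades, the general algorithms for these problems have followed one
pattern. They cut time into geometrically growing phases, and in each phase they
execute a new schedule computed for the jobs seen so far. It was not known how
much is lost by working this way. \autoref{tab:results} compares the known
bounds with ours.

\subparagraph{Machine Scheduling.}

The pattern was introduced by Hall et al.~\cite{HaScSW97}, and it gives the
ratio~$4$ for unrelated machines. Chakrabarti et al.~\cite{CPSSSW96} obtained
$2/\ln 2$ by a random shift of the phases, and noted that precedence constraints
can be accommodated. Bienkowski, Kraska and Liu~\cite{BiKrLi21} lowered these
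ratios to $3$ and $1+1/\ln 2$ with their routine \Mimic. They also showed that
their analysis of \Mimic is tight, which says nothing about other algorithms.

The best published lower bounds that we know of use a single non-preemptive
machine and no precedence constraints. They are $2$ for deterministic
algorithms~\cite{HooVes96} and $e/(e-1) \approx 1.582$ for randomized
ones~\cite{StoVes02}.

\subparagraph{Machine Scheduling: Related Results.}

On identical machines with precedence constraints, a constant ratio is possible
even if job sizes are unknown~\cite{GaGuKS19}. If instead a job is revealed only
when its predecessors are complete, no constant ratio is possible; see Lassota
et al.~\cite{LaLiMS23}.

\subparagraph{Traveling Repairperson and Dial-a-Ride Problems.}

For the classic TRP, Feuerstein and Stougie~\cite{FeuSto01} proved a
deterministic lower bound of $1+\sqrt 2$, and a bound of $3$ for the more
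general dial-a-ride problem (DARP).\footnote{Guragain and Sharma~\cite{GurSha26}
state a deterministic lower bound of $3$ for the TRP. Their argument concerns
the ratio attained on an individual request rather than the total cost.} Krumke
et al.~\cite{KrPaPS03} proved a randomized lower bound of $7/3$ for the TRP.
Hwang and Jaillet~\cite{HwaJai18} achieved the deterministic ratio $5.14$ and
the randomized ratio $3.65$ in a model of multi-state machines that contains the
TRP. \Mimic achieves $4$ and $1+2/\ln 3$~\cite{BiKrLi21}. Maharjan and
Sharma~\cite{MahSha26} recently reduced the deterministic ratio for the classic
TRP to $3.877$.

\begin{table}
\centering
\begin{tabular}{r|l|l|l|}
 & previous lower & new lower & upper~\cite{BiKrLi21} \\
\hline
(un)related machines, precedence & $e/(e-1)$~\cite{StoVes02} & $\mathbf{1+1/\ln 2}$ & $1+1/\ln 2$ \\
TRP, precedence & $7/3$~\cite{KrPaPS03} & $\mathbf{1+2/\ln 3}$ & $1+2/\ln 3$ \\
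TRP, set requests & $7/3$~\cite{KrPaPS03} & $\mathbf{1+2/\ln 3}$ & $1+2/\ln 3$ \\
$\gamma$-resettable problems & & $\boldsymbol{\rho(\gamma)}$ & $\rho(\gamma)$ \\
\hline
$0$-resettable, deterministic & $2$~\cite{HooVes96} & $\mathbf{2.763}$ & $3$ \\
$1$-resettable, deterministic & $3$~\cite{FeuSto01} & $\mathbf{3.345}$ & $4$ \\
\hline
\end{tabular}
\caption{Competitive ratios; the first four rows are for randomized algorithms.
The function $\rho$ is defined in~\eqref{eq:rho}. Rows for resettable problems
refer to the hardest problem of the class. Our results are in boldface.}
\label{tab:results}
\end{table}


\subsection{Resettable Scheduling}

We recall the framework of~\cite{BiKrLi21}. Jobs are run by an \emph{executor}
that starts in a fixed initial state. A \emph{$\tau$-schedule} is a feasible way
to complete, within the interval $[0,\tau)$, some of the jobs that arrive by
time $\tau$, leaving no job partly done. Any schedule can be cut to a
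$\tau$-schedule that completes the same jobs before $\tau$ at the same times. A
problem is \emph{$\gamma$-resettable} if it has the following properties.

\begin{description}
\item[Delayed execution.] If the executor is in its initial state at a time $t
\geq \tau$, then it can replay any $\tau$-schedule shifted by $t$, skipping jobs
that are already complete.
\item[Resetting.] After such a replay, it can regain the initial state in time
$\gamma \cdot \tau$.
\item[Learning minimum.] The earliest time at which some job can be completed is
positive, and an online algorithm knows it by that time.
\end{description}
Let
\begin{equation}
\label{eq:rho}
  \rho(\gamma) = 1 + \frac{1+\gamma}{\ln(2+\gamma)} .
\end{equation}

\begin{theorem}[Bienkowski, Kraska and Liu~\cite{BiKrLi21}]
\label{thm:upper}
Every $\gamma$-resettable problem has a deterministic $(3+\gamma)$-competitive
algorithm and a randomized $\rho(\gamma)$-competitive algorithm.
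\end{theorem}

\subparagraph{Example 1: Machines.}

As noted in~\cite{BiKrLi21}, machine scheduling with precedence constraints is
$0$-resettable, since machines need no reset.

\subparagraph{Example 2: Routing.}

Both extensions of the TRP are $1$-resettable. A replayed route visits the same
points in the same order, so it respects precedence constraints, and it ends
within distance $\tau$ of the origin. More generally, for $\gamma>0$, the
\emph{$\gamma$-tilted half-line} is $[0,\infty)$ with origin $0$, where the
maximum speed is $1$ to the right and $1/\gamma$ to the left. The TRP with
precedence constraints on it is $\gamma$-resettable.


\subsection{Our Contribution}

We show that the randomized bound of \autoref{thm:upper} is the exact answer.

\begin{theorem}
\label{thm:machines}
For scheduling with precedence constraints on related or on unrelated machines,
with or without preemption, the optimal randomized ratio is $1+1/\ln 2$. The
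lower bound holds for unit weights. It also holds for jobs of unit weight and
unit length on dedicated machines.
\end{theorem}

\begin{theorem}
\label{thm:trp}
The optimal randomized ratio is $1+2/\ln 3$ for the TRP with precedence
constraints and for the TRP with set requests. The first lower bound holds for
chains of requests on the half-line, the second holds on a star, and both hold
for unit weights.
\end{theorem}

\begin{theorem}
\label{thm:class}
For every $\gamma \geq 0$, there is a $\gamma$-resettable problem whose optimal
randomized ratio is $\rho(\gamma)$.
\end{theorem}

These lower bounds apply to deterministic algorithms as well. For the class of
resettable problems, we prove a larger deterministic bound in
\autoref{sec:det}.

We do not determine the optimal deterministic ratios, nor the ratios of the
classic TRP, the classic DARP, or machine scheduling without precedence
constraints. For these problems, our results show that an algorithm that beats
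$\rho(\gamma)$ must use more than resettability. The number of machines in
\autoref{thm:machines} grows as the lower bound approaches $1+1/\ln 2$.

\subparagraph{Challenges and Techniques.}

\Mimic looks wasteful. It ignores arrivals during a phase, and it repeats the
initial part of a schedule in every phase. A matching lower bound has to make
both habits unavoidable, even for an algorithm that may preempt jobs and keep
all its partial progress.

In our inputs, a group of jobs that arrives at time $T$ depends on preparatory
work of duration $T$. This work is hidden among many decoys, so only \OPT can do
it in advance. The preparations for different groups can run together if they
are at the same stage, but not otherwise. Thus \OPT performs all of them in one
pass, while an online algorithm has to keep starting new passes.

We record the algorithm's progress in a \emph{trace}. We show that every trace,
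whatever its pattern of pauses and merges, costs at least as much as a sequence
of separate passes. The weights are chosen so that all time scales contribute
equally, and a potential argument then bounds the cost of any such sequence.

Some ingredients are borrowed. Weights of this shape are standard in lower
bounds for searching and online bidding~\cite{KaReTa96,ChKeNY08}. Hiding an
important job behind one of many identical chains is familiar from models with
online precedence constraints~\cite{LaLiMS23}. Using one resource per clique of
a conflict graph appears in hardness proofs for vector
scheduling~\cite{CheKha04}. Our simulation of dedicated machines by related ones
uses the job replication of Bazzi and Norouzi-Fard~\cite{BazNor15} and Davies et
al.~\cite{DKRSTZ22}. The latter reduction loses a factor of $2$ in the makespan,
while our use of it loses nothing.


\section{Hard Inputs: Items and Traces}
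\label{sec:framework}

Fix $\gamma \geq 0$ and let $\beta = 1+\gamma$ and $\kappa = \beta/\ln(1+\beta)$,
so that $\rho(\gamma) = 1+\kappa$. Our inputs depend on an integer $n \geq 2$,
which will tend to infinity. Let $U = n^3$ and $D = n^6$.

\subparagraph{Items.}

The \emph{items} are the integers $i \in \{2,\dots,n\}$. Let
\[
  T_i = i \cdot U, \qquad
  w_i = \frac{1}{i-1} - \frac{1}{i}, \qquad
  H = \sum_{i=2}^n i \cdot w_i = \sum_{j=1}^{n-1} \frac1j .
\]
Then $\sum_i w_i < 1$, $\sum_i w_i \cdot T_i = U \cdot H$, $\sum_i T_i \leq
D/n$, and $H = \ln n + O(1)$.

Item $i$ has a \emph{secret} $x_i$. The secrets are independent and uniform in
$\{1,\dots,D\}$, and they determine the input $\I(x)$. Jobs that arrive before
time $T_i$ do not depend on $x_i$. At time~$T_i$, there arrive $K \cdot w_i$
\emph{terminal} jobs of item $i$, where $K$ is a large multiple of $n!$. All
jobs have unit weight.

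\subparagraph{Traces.}

A \emph{step} is a closed time interval labeled with a positive integer, its
\emph{level}.

\begin{definition}
\label{def:trace}
A \emph{$\gamma$-trace} is a finite set of steps with disjoint interiors that
has the following property. If a time interval contains $\nu_s$ steps of level
$s$ for each $s$, then its length is at least
\[
  \textstyle \sum_{s \,:\, \nu_s > 0} \bigl( \nu_s + \gamma \cdot (\nu_s-1) \bigr).
\]
A \emph{run} of item $i$ is a chronological sequence of steps with levels
$1,2,\dots,T_i$, whose first step starts at or after time $T_i$. The trace is
\emph{complete} if every item has a run. We then write $F_i$ for the earliest
time at which a run of item $i$ ends.
\end{definition}

Runs of different items may share steps, and a run may pause between its steps.
All our randomized lower bounds come from the following inequality.

\begin{lemma}
\label{lem:main}
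Every complete $\gamma$-trace satisfies
$\sum_i w_i \cdot F_i \geq U \cdot \bigl(H + \kappa \ln(n/\kappa) - 1 - \beta\bigr)$.
\end{lemma}

The proof is in \autoref{sec:traces}. First, we state what has to be checked for
a specific problem.

\begin{corollary}
\label{cor:recipe}
Suppose that for every $n$, a problem has inputs $\I(x)$ and a value $K$ with
the following properties.
\begin{enumerate}
\item For every $x$, we have $\cost_\OPT(\I(x)) \leq K \cdot (U H + (2+\gamma) \cdot n)$.
\item For every deterministic online algorithm, with probability at least
$1-1/n$ over $x$, there is a complete $\gamma$-trace such that the algorithm's
cost is at least
\[
  \textstyle K \cdot \bigl( \frac{n}{n+1} \cdot \sum_i w_i \cdot F_i - 2n^2 \bigr).
\]
\end{enumerate}
Then the optimal randomized ratio of the problem is at least $\rho(\gamma)$.
\end{corollary}

\begin{proof}
As $U = n^3$ and $H = \ln n + O(1)$, the first property gives $\cost_\OPT(\I(x))
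\leq (1+o(1)) \cdot K U H$ for all $x$. By the second property and
\autoref{lem:main}, the expected cost of every deterministic algorithm is at
least $(1+\kappa-o(1)) \cdot K U H$, where the $o(1)$ term does not depend on
the algorithm. Averaging over random bits gives the same bound for a randomized
algorithm. Hence its expected cost is at least this large for some fixed $x$. It
remains to let $n$ tend to infinity.
\end{proof}


\section{Structural Properties of Traces}
\label{sec:traces}

Fix a complete $\gamma$-trace. Each step has length at least $1$, and the steps
are linearly ordered in time. We use $<$ and $\leq$ for this order.

\subparagraph{Greedy Runs.}

For an item $i$, let $g_i(1)$ be the earliest step of level $1$ that starts at
or after~$T_i$. For $s < T_i$, let $g_i(s+1)$ be the earliest step of level
$s+1$ after $g_i(s)$. By induction on~$s$, the step $g_i(s)$ exists and is no
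later than the $s$-th step of any run of $i$. In particular, $F_i$~is the end of
$g_i(T_i)$.

Consider items $i<j$. We say that $j$ \emph{absorbs} $i$ if $g_j(T_i) = g_i(T_i)$.

\begin{lemma}
\label{lem:order}
If $i<j$ and $j$ does not absorb $i$, then $g_i(s) < g_j(s)$ for all $s \leq T_i$.
\end{lemma}

\begin{proof}
The steps $g_j(1),\dots,g_j(T_i)$ form a run of $i$, so $g_i(s) \leq g_j(s)$ for
all $s \leq T_i$. If equality held for some $s$, then the greedy rule would
choose the same steps for both items at all later levels up to $T_i$. Then $j$
would absorb $i$.
\end{proof}

\subparagraph{Leaders.}

We select some items as \emph{leaders}, starting with $n$. After selecting a
leader $\ell$, we select the largest item below $\ell$ that $\ell$ does not
absorb, and we stop if there is none. Let $\ell_1 < \dots < \ell_p = n$ be the
leaders, and let $\ell_0 = 1$. By construction, $\ell_b$ absorbs all items
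strictly between $\ell_{b-1}$ and $\ell_b$, and for $b \geq 2$ it does not
absorb $\ell_{b-1}$.

The next lemma says that the trace is no better than $p$ separate passes, where
pass $b$ starts at time $U \cdot t_b$ and has length $U \cdot \ell_b$.

\begin{lemma}
\label{lem:leaders}
There are numbers $t_1,\dots,t_p$ such that $t_b \geq \ell_b$ for all $b$,
$t_{b+1} \geq t_b + \beta \cdot \ell_b$ for $b<p$, and $F_i \geq T_i + U \cdot
t_b$ whenever $\ell_{b-1} < i \leq \ell_b$.
\end{lemma}

\begin{proof}
Let $t_b = \max_{1 \leq a \leq b} \bigl( \ell_a + \beta \sum_{e=a}^{b-1} \ell_e
\bigr)$. The first two conditions are immediate. For the third, fix $i$ with
$\ell_{b-1} < i \leq \ell_b$ and fix $a \in \{1,\dots,b\}$. We count steps in
the interval $J = [T_{\ell_a}, F_i]$.

Either $i=\ell_b$ or $\ell_b$ absorbs $i$, so $F_i$ is the end of
$g_{\ell_b}(T_i)$. Thus $J$ contains $g_{\ell_b}(s)$ for every $s \leq T_i$. Now
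take $e \in \{a,\dots,b-1\}$ and $s \leq T_{\ell_e}$, and note that $T_{\ell_e} <
T_i$. Applying \autoref{lem:order} to consecutive leaders gives
\[
  g_{\ell_e}(s) < g_{\ell_{e+1}}(s) < \dots < g_{\ell_b}(s).
\]
These steps are distinct, start at or after $T_{\ell_a}$, and end by $F_i$.
Hence, for each $s \leq T_i$, the interval $J$ contains at least $1+k_s$ steps
of level $s$, where $k_s$ is the number of $e \in \{a,\dots,b-1\}$ with
$T_{\ell_e} \geq s$. By \autoref{def:trace},
\[
  F_i - T_{\ell_a} \geq \sum_{s=1}^{T_i} (1 + \beta \cdot k_s)
  = T_i + \beta \sum_{e=a}^{b-1} T_{\ell_e} .
\]
Taking the best $a$ yields $F_i \geq T_i + U \cdot t_b$.
\end{proof}

\subparagraph{Cost of Separate Passes.}

The following lemma has a parameter $c$. We need $c=1$ here and $c>1$ in
\autoref{sec:det}.

\begin{lemma}
\label{lem:passes}
Let $c \geq 1$ and $\kappa_c = \beta/\ln(1+\beta/c)$. Let $1 = \ell_0 < \ell_1 <
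\dots < \ell_p = n$ be integers. If $t_b \geq c \cdot \ell_b$ for $1 \leq b \leq
p$ and $t_{b+1} \geq t_b + \beta \cdot \ell_b$ for $1 \leq b<p$, then
\[
  \sum_{b=1}^p \; \sum_{i=\ell_{b-1}+1}^{\ell_b} w_i \cdot t_b
  \;\geq\; \kappa_c \ln(n/\kappa_c) - c - \beta .
\]
\end{lemma}

\begin{proof}
We may assume that all $t_b$ are as small as possible, that is, $t_1 = c \cdot
\ell_1$ and $t_{b+1} = \max\{c \cdot \ell_{b+1},\, t_b + \beta \cdot \ell_b\}$.
Let $t_0=0$. Let $h$ be the smallest index with $t_h \geq n$; it exists as $t_p
\geq c \cdot n$. The recurrence gives $t_h \leq (c+\beta) \cdot n$.

Let $X$ be the sum that we want to bound. Summation by parts gives
\[
  X = \sum_{b=1}^p t_b \cdot \Bigl( \frac{1}{\ell_{b-1}} - \frac{1}{\ell_b} \Bigr)
    = \sum_{b=0}^{p-1} (t_{b+1}-t_b) \cdot \Bigl( \frac{1}{\ell_b} - \frac1n \Bigr).
\]
All terms are non-negative, so we may keep only those with $b<h$. Writing $z_b =
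(t_{b+1}-t_b)/\ell_b$, we obtain
\begin{equation}
\label{eq:X}
  X \geq \sum_{b=0}^{h-1} z_b - \frac{t_h}{n} \geq \sum_{b=0}^{h-1} z_b - c - \beta .
\end{equation}

For $b \geq 1$, we have $z_b \geq \beta$. Moreover, $t_b \geq c \cdot \ell_b$
implies $t_{b+1}/t_b \leq 1+z_b/c$. The function $\ln(1+z/c)$ is concave and
vanishes at $0$, so $z/\ln(1+z/c)$ increases for $z>0$. Therefore,
\[
  z_b \geq \kappa_c \ln(1+z_b/c) \geq \kappa_c \ln(t_{b+1}/t_b).
\]
For $b=0$, the inequality $y \geq \ln y$ gives $z_0 = t_1 \geq \kappa_c
\ln(t_1/\kappa_c)$. These bounds telescope to $\sum_{b<h} z_b \geq \kappa_c
\ln(t_h/\kappa_c) \geq \kappa_c \ln(n/\kappa_c)$, and the lemma follows
from~\eqref{eq:X}.
\end{proof}

\begin{proof}[Proof of \autoref{lem:main}]
Multiply the bound on $F_i$ from \autoref{lem:leaders} by $w_i$ and sum over all
items. Then use $\sum_i w_i \cdot T_i = UH$ and \autoref{lem:passes} with $c=1$.
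\end{proof}


\section{Lower Bound for Machine Scheduling}
\label{sec:machines}

In this section, $\gamma=0$ and $L = T_n$. We allow the online algorithm to
preempt, while our offline schedule does not. The result therefore covers both
variants of the problem.

\subsection{Dedicated Machines}

\subparagraph{Machines.}

There is a \emph{gate machine} $G_i$ for every item $i$. There is a
\emph{conflict machine} $M_f$ for every function $f \colon \{1,\dots,L\} \to
\{2,\dots,n\}$. Finally, every terminal job has a private machine. All jobs have
unit length.

\subparagraph{Jobs.}

For every item $i$ and every $d \in \{1,\dots,D\}$, a \emph{pipeline} $P(i,d)$
arrives at time $0$. It consists of stages $0,1,\dots,T_i$.
\begin{itemize}
\item Stage $0$, called the \emph{gate}, is a single job for machine $G_i$.
\item For $s \geq 1$, stage $s$ contains one job for every machine $M_f$ with $f(s)=i$.
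\item All jobs of a stage precede all jobs of the next stage.
\end{itemize}
We call the jobs of pipelines \emph{tasks}. The terminal jobs of item $i$ arrive
at time $T_i$, and their predecessors are the tasks of the last stage of
$P(i,x_i)$. We call $P(i,x_i)$ the \emph{true} pipeline of $i$, and all other
pipelines \emph{decoys}.

Equally numbered stages of different items share no machine. In contrast, any
collection of stages with distinct positive numbers shares a conflict machine.
The first fact helps \OPT, and the second constrains the algorithm.

\begin{lemma}
\label{lem:opt}
If $K$ is large enough, then $\cost_\OPT(\I(x)) \leq K \cdot (UH+3)$ for all $x$.
\end{lemma}

\begin{proof}
Run stage $s$ of every true pipeline in the interval $[s,s+1]$. In $[0,1]$, each
gate machine runs one task. For $s \geq 1$, the only task that $M_f$ may have to
run in $[s,s+1]$ belongs to item $f(s)$. Thus the schedule is feasible. Run the
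terminal jobs of item $i$ in $[T_i+1,T_i+2]$; they cost at most $K \cdot (UH+2)$
in total. From time $L+2$ on, run the tasks of the decoys one by one. The total
cost of all tasks has a bound that depends only on $n$, and it suffices to take
$K$ larger than this bound.
\end{proof}

\subparagraph{The Online Schedule.}

Fix a deterministic online algorithm. Our analysis uses the precedence
constraints and just one property of the machines, which is obvious here:
\begin{quote}
$(\ast)$ For every integer $\tau \leq L$, at most $\tau$ tasks of the same
machine receive all their processing within a given time interval of length
$\tau$.
\end{quote}
Let $e(i,s)$ be the time at which the algorithm completes stage $s$ of the true
pipeline of $i$. These times increase with $s$. For $s \geq 1$, all processing
of this stage takes place in $[e(i,s-1),e(i,s)]$.

\begin{lemma}
\label{lem:gates}
With probability at least $1-1/n$, we have $e(i,0) > T_i$ for all items $i$.
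\end{lemma}

\begin{proof}
By $(\ast)$, at most $T_i$ gates of item $i$ are complete by time $T_i$. The set
of these gates is determined by the processing done before $T_i$, so it is
independent of $x_i$. Hence it contains the gate of the true pipeline with
probability at most $T_i/D$. The lemma follows from $\sum_i T_i \leq D/n$.
\end{proof}

Let $\Delta = n^2$, and note that $\Delta \leq L$. For $q \geq 1$, define the
window $W_q = ((q-1) \cdot \Delta,\, q \cdot \Delta]$. Let $S_q$ be the set of
all $s \geq 1$ such that $e(i,s) \in W_q$ for some item $i$.

\begin{lemma}
\label{lem:window}
For every $q$, we have $|S_q| \leq \Delta+n$.
\end{lemma}

\begin{proof}
For each $s \in S_q$, choose an item $f(s)$ with $e(f(s),s) \in W_q$. Extend $f$
arbitrarily to $\{1,\dots,L\}$. Call $s \in S_q$ \emph{inner} if also
$e(f(s),s-1) \in W_q$.

For a fixed item $i$, at most one $s$ satisfies $e(i,s) \in W_q$ and $e(i,s-1)
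\notin W_q$. Thus fewer than $n$ elements of $S_q$ are not inner. If $s$ is
inner, then stage $s$ of the true pipeline of $f(s)$ receives all its processing
within $W_q$. This stage contains a task of machine $M_f$, and different values
of $s$ give different tasks. By $(\ast)$, at most $\Delta$ elements are inner.
\end{proof}

\begin{lemma}
\label{lem:machine-trace}
If $e(i,0) > T_i$ for all $i$, then there is a complete $0$-trace such that
$F_i \leq (1+1/n) \cdot (e(i,T_i) + 2n^2)$ for all $i$.
\end{lemma}

\begin{proof}
For every $q$, create one step of unit length for each level in $S_q$. Place
these steps one after another, in the increasing order of levels, in the block
$[q \cdot (\Delta+n),\, (q+1) \cdot (\Delta+n)]$. They fit by
\autoref{lem:window}. Unit steps with disjoint interiors form a $0$-trace.

Fix an item $i$. For $s=1,\dots,T_i$, let $q(s)$ be the index with $e(i,s) \in
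W_{q(s)}$, and take the step of level $s$ from block $q(s)$. These steps are in
chronological order, because $q(s)$ is non-decreasing and each block is sorted.
The first one starts no earlier than $q(1) \cdot \Delta \geq e(i,1) > T_i$, so
they form a run of $i$. As $q(T_i) < e(i,T_i)/\Delta+1$, this run ends by time
\[
  \bigl( e(i,T_i)/\Delta + 2 \bigr) \cdot (\Delta+n)
  = (1+1/n) \cdot \bigl( e(i,T_i) + 2n^2 \bigr). \qedhere
\]
\end{proof}

The terminal jobs alone cost the algorithm at least $K \sum_i w_i \cdot
e(i,T_i)$. Since $\sum_i w_i<1$, \autoref{lem:gates} and
\autoref{lem:machine-trace} give the second property of \autoref{cor:recipe}.
\autoref{lem:opt} gives the first. This proves the lower bound $\rho(0)$ for
dedicated machines.


\subsection{Related Machines}

Number the gate and conflict machines from $1$ to $m$, and let $B = (L+2)^2$. We
transform the input as follows.
\begin{itemize}
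\item Machine $h$ becomes a \emph{class} of $B^{2(m-h)}$ machines of speed $B^h$.
\item Each task of machine $h$ becomes a \emph{bundle} of $B^{2(m-h)}$ jobs of size $B^h$.
\item Terminal jobs have size $1$. Their machines have speed $1$ and form class $0$.
\item A precedence constraint involving a task now applies to all jobs of its bundle.
\end{itemize}
Any job may now run on any machine. We identify a task with its bundle, so a
task is complete when all jobs of the bundle are.

\begin{lemma}
\label{lem:related}
Every schedule of the transformed input satisfies $(\ast)$.
\end{lemma}

\begin{proof}
Suppose that $z$ bundles of machine $h$ receive all their processing in an
interval of integer length $\tau \leq L$. Their total size is $z \cdot B^{2m-h}$.

Machines of classes below $h$ have speed at most $B^{h-1}$, and a job uses one
machine at a time. Hence these machines perform at most a fraction $L/B$ of each
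job, regardless of their number. The machines of classes $h,\dots,m$ have total
speed $\sum_{g=h}^m B^{2m-g} \leq B^{2m-h}/(1-1/B)$. Therefore $z \cdot (1-L/B)
\leq \tau/(1-1/B)$, which implies
\[
  z \cdot \bigl(1-(L+1)/B\bigr) \leq \tau .
\]
If $z \geq \tau+1$, this gives $B \leq (\tau+1) \cdot (L+1) \leq (L+1)^2$, a
contradiction.
\end{proof}

\begin{proof}[Proof of \autoref{thm:machines}]
The upper bound is \autoref{thm:upper} for $\gamma=0$, and the lower bound for
dedicated machines was shown above. In the transformed input, class $h$
completes a bundle of machine $h$ in unit time. Neither $B$ nor $m$ depends on
$K$, so the proof of \autoref{lem:opt} remains valid. By \autoref{lem:related},
so does the analysis of the online schedule. Thus \autoref{cor:recipe} gives the
lower bound $\rho(0) = 1+1/\ln 2$ for related machines, and hence for unrelated
ones.
\end{proof}


\section{Lower Bounds for the Traveling Repairperson}
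\label{sec:trp}

In this section, $\gamma>0$. Here a trace can be read directly from the movement
of the server.

\begin{lemma}
\label{lem:depth}
Let $\varphi$ be a function of time that increases at rate at most $1$ and
decreases at rate at most $1/\gamma$. Suppose that for every item $i$, there are
times $T_i \leq a_i \leq C_i$ with $\varphi(a_i) \leq 0$ and $\varphi(C_i) \geq
T_i$. Then there is a complete $\gamma$-trace with $F_i \leq C_i$ for all $i$.
\end{lemma}

\begin{proof}
As steps of level $s$, take all intervals $[u,v] \subseteq [0,\max_i C_i]$ such
that $\varphi(u)=s-1$, $\varphi(v)=s$, and $s-1<\varphi<s$ in between. They have
disjoint interiors and lengths at least $1$, so there are finitely many.

Between two steps of level $s$, the function falls from $s$ to $s-1$, and in
doing so it spends time at least $\gamma$ in the range $(s-1,s)$. Thus, in an
interval that contains $\nu_s>0$ steps of level $s$, it spends time at least
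$\nu_s+\gamma \cdot (\nu_s-1)$ in this range. The ranges for different $s$ are
disjoint, so the steps form a $\gamma$-trace.

Fix an item $i$. For $s=1,\dots,T_i$, let $v_s$ be the first time after $a_i$ at
which $\varphi=s$. Let $u_s$ be the last time in $[a_i,v_s]$ at which
$\varphi=s-1$. The intervals $[u_s,v_s]$ form a run of $i$ that ends by $C_i$.
\end{proof}

\subsection{Chains on the Half-Line}

\begin{lemma}
\label{lem:line}
For the TRP with precedence constraints on the $\gamma$-tilted half-line, the
optimal randomized ratio is at least $\rho(\gamma)$, even if the constraints
form disjoint chains and all weights are $1$.
\end{lemma}

\begin{proof}
Let $\delta = 1/(2nD)$. For every item $i$ and every $d \in \{1,\dots,D\}$,
choose a closed segment of length $\delta$ inside $(0,1)$, so that all segments
are disjoint. The \emph{gate} $(i,d)$ is a chain of $2/\delta$ requests that
arrive at time $0$. They lie alternately at the left and at the right end of the
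segment, beginning with the left one. The terminal requests of item $i$ arrive
at time $T_i$ at the point $T_i+1$, and they extend the chain of gate $(i,x_i)$.

The offline server moves to the right and zigzags through each gate $(i,x_i)$ on
its way. Each zigzag adds at most $1+\gamma$ to its travel time. It then
continues to the right, and reaches $T_i+1$ at a time between $T_i+1$ and
$T_i+1+(1+\gamma) \cdot n$. Afterwards, it returns and serves the other gates.
The total cost of all gate requests has a bound independent of $K$. For large
$K$, the offline cost is thus at most $K \cdot (UH+2+(1+\gamma) \cdot n)$, which
gives the first property of \autoref{cor:recipe}.

Fix a deterministic online algorithm. To complete a gate, its server has to
cross the segment from left to right $1/\delta$ times, and so it spends time at
least $1$ inside the segment. Hence at most $T_i$ gates are complete by time
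$T_i$. Their set is independent of $x_i$. As in \autoref{lem:gates}, with
probability at least $1-1/n$, every gate $(i,x_i)$ is completed at a time $a_i >
T_i$.

In this event, let $C_i \geq a_i$ be the time at which the first terminal
request of $i$ is completed. Let $\varphi$ be the position of the server minus
$1$. Then $\varphi(a_i)<0$ and $\varphi(C_i)=T_i$. The algorithm pays at least
$K \sum_i w_i \cdot C_i$, so \autoref{lem:depth} gives the second property of
\autoref{cor:recipe}.
\end{proof}

\subsection{Set Requests on a Star}

\begin{lemma}
\label{lem:star}
For the TRP with set requests on a star, the optimal randomized ratio is at
least $\rho(1)$, even if all weights are $1$.
\end{lemma}

\begin{proof}
The star is centered at the origin. It has one leg of length $T_n$ for every
vector $y = (y_2,\dots,y_n)$ with entries in $\{1,\dots,D\}$. The input consists
of terminal requests only. Each terminal request of item $i$ is the set of
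points at distance $T_i$ from the origin on the legs with $y_i=x_i$. By walking
along leg $x$, the offline server pays $K \cdot UH$.

The position of a deterministic online server at time $T_i$ is independent of
$x_i$. Hence, with probability at least $1-n/D \geq 1-1/n$, for every $i$ the
server is at time $T_i$ either at the origin or on a leg with $y_i \neq x_i$. In
this event, it has to be at the origin at some time $a_i \geq T_i$ before it
completes a request of item $i$. We apply \autoref{lem:depth} with $\gamma=1$,
where $\varphi$ is the distance from the origin and $C_i$ is the first
completion time of a request of item $i$. The claim follows from
\autoref{cor:recipe}.
\end{proof}

\begin{proof}[Proof of \autoref{thm:trp} and \autoref{thm:class}]
All upper bounds follow from \autoref{thm:upper}. The lower bounds of
\autoref{thm:trp} are \autoref{lem:line} for $\gamma=1$ and \autoref{lem:star}.
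For \autoref{thm:class}, we use \autoref{thm:machines} if $\gamma=0$ and
\autoref{lem:line} if $\gamma>0$.
\end{proof}


\section{Limits of Deterministic Algorithms}
\label{sec:det}

Resettability does not guarantee that an algorithm can abandon a schedule it has
started. An adversary can exploit this against a deterministic algorithm.

\begin{theorem}
\label{thm:det}
Let $\gamma \geq 0$, and let $\lambda>1$ solve $\lambda \ln \lambda = 1+\gamma$.
There is a $\gamma$-resettable problem for which no deterministic algorithm has
a competitive ratio below $1+\lambda$.
\end{theorem}

The bound exceeds $2.763$ for $\gamma=0$ and $3.345$ for $\gamma=1$. Since
$(1+\beta)\ln(1+\beta)>\beta$, we have $\lambda<1+\beta$, and thus $\lambda =
\beta/\ln\lambda > \kappa$. So randomization strictly helps for every $\gamma$.
Moreover, the ratio $3$ for the DARP, which would match the lower bound
of~\cite{FeuSto01}, cannot be derived from resettability alone.

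\begin{proof}
We use the following problem. Besides a weight and an arrival time $a(r)>0$,
each job $r$ has an integer \emph{key}. An executor that is idle at time $t$ may
start a \emph{batch}, given by a length $\ell>0$ and a finite set $Y$ of keys.
Every uncompleted job $r$ with $a(r) \leq \ell$ and with a key in $Y$ is then
completed at time $t+a(r)$. A batch cannot be stopped, and the executor becomes
idle at time $t+\beta \cdot \ell$.

A $\tau$-schedule is a sequence of batches, each with $t+\ell \leq \tau$. A
schedule is cut by dropping later batches and shortening the current one. The
problem is $\gamma$-resettable, with the idle state as the initial one. One
batch started at time $0$ can complete every job at its arrival time, and this
is optimal.

Suppose that a deterministic algorithm is $(1+\mu)$-competitive for some
$1<\mu<\lambda$. Let $c=\beta/(\mu-1)$. As $\mu<1+\beta$, we have $c>1$.

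We claim that whenever the algorithm starts a batch of length $\ell$ at time
$t$, we have $t \geq c \cdot \ell$. Otherwise $t+\beta \cdot \ell>\mu \cdot t$,
and we can choose $t'>t$ with $\mu \cdot t'<t+\beta \cdot \ell$. Replace all
arrivals after time $t$ by a single job that arrives at $t'$ and has a key
outside $Y$. Only a later batch can complete this job, so it is completed no
earlier than $t+\beta \cdot \ell+t' > (1+\mu) \cdot t'$. \OPT completes it at
$t'$. If its weight is large enough, the ratio exceeds $1+\mu$, which proves the
claim.

Now consider the input in which, for $i=2,\dots,n$, a job of weight $w_i$
arrives at time $i$. Its optimal cost is $H$. Define the \emph{reach} of a batch
as $\min\{\lfloor \ell \rfloor,n\}$. Consider the batches whose reach is greater
than $1$ and greater than the reach of every earlier batch. Let $\ell_1 < \dots
< \ell_p$ be their reaches and $t_1,\dots,t_p$ their start times, and let
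$\ell_0=1$. As job $n$ is completed, $\ell_p=n$.

By the claim, $t_b \geq c \cdot \ell_b$. Batches do not overlap, so $t_{b+1}
\geq t_b+\beta \cdot \ell_b$. A job $i$ with $\ell_{b-1}<i \leq \ell_b$ is out
of reach of all batches started before $t_b$, so it is completed no earlier than
$t_b+i$. By \autoref{lem:passes}, the algorithm pays at least $H+\kappa_c
\ln(n/\kappa_c)-c-\beta$. Letting $n$ tend to infinity, we obtain
\[
  \mu \geq \kappa_c = \frac{\beta}{\ln(1+\beta/c)} = \frac{\beta}{\ln \mu} .
\]
Thus $\mu \ln \mu \geq \beta$, which contradicts $\mu<\lambda$.
\end{proof}


\end{document}
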